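# Minimax rates for sufficient reductions in abundant high-dimensional regressions

Claude

*Autonomous unpublished manuscript*

**Abstract.** We find the minimax rate for estimating the sufficient reduction of a new predictor vector in the inverse regression model of Cook, Forzani and Rothman, for every alignment of the sample size, number of predictors and signal rate. A modified estimator removes the "oracle" term from their main bound, and the two terms that remain for fixed weights are both necessary. When the errors have bounded kurtosis and a covariance matrix that is bounded below, we also find how the rate depends on the error correlations and on misspecification of the response basis. One estimator attains this rate without knowing these quantities and without sparsity.

## 1. Introduction

Sufficient dimension reduction replaces a predictor $X\in\mathbb R^p$ with a function $R(X)\in\mathbb R^d$ that carries the same information about a response $Y$ [Li (1991), Cook (2007)]. Cook, Forzani and Rothman (2012), hereafter CFR, showed that $R$ can be estimated with $n<p$ and without sparsity if information accumulates as predictors are added. Their main result, Proposition 5.1(iii), states that at a new observation $X_N$
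$$
\widehat R(X_N)-R(X_N)=\nu+O_p(\kappa)+O_p(\psi)+O_p(\omega),\qquad
\kappa=\Big(\frac p{hn}\Big)^{1/2},\quad \psi=\frac{\|\rho\|_F}{h\sqrt n}. \tag{1.1}
$$
Here $h$ is the signal rate and $\rho$ is the error covariance matrix, both measured with a weight matrix $W$. The term $\omega$ is the error in estimating $W$, and $\nu$ is the cost of using a $W$ other than the inverse error covariance. CFR called $\kappa^{-1}$ the oracle rate and suggested that their family of estimators might be unable to exceed it. They gave no minimax lower bound, and they left open the treatment of nonsparse weights and highly correlated predictors.

Later work on abundant regressions gave convergence rates for least squares [Cook, Forzani and Rothman (2013)] and partial least squares [Cook and Forzani (2018, 2019)]. For the closely related latent factor model with sub-Gaussian errors, Bing et al. (2021) bounded the squared error in predicting the latent signal. In our notation their bound contains $\|\rho\|/h+\kappa^2$. Bing and Wegkamp (2023) obtained minimax results for classification in that model. Minimax rates are also known for the central subspace in forward index models [Lin et al. (2021)] and for prediction under isotropic measurement error [arXiv:2612.42617]. These results concern other targets and do not determine the rate for $R(X_N)$.

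We go beyond (1.1) in three ways. First, we construct an estimator whose expansion has no $\kappa$ term, using only second moments of the errors. When the error covariance is known, the optimal error is $\kappa/\sqrt h$. Second, we show that neither $\nu$ nor $\psi$ can be improved in the worst case under the error conditions of CFR. Third, we add bounded kurtosis and a lower bound on $\rho$, and we prove that the squared minimax rate is then
$$
\min\Big\{1,\ \frac\lambda h(1+\kappa^2),\ \kappa_*^2+\delta\kappa_*,\ \kappa_*^2+\frac{\delta^2p}n\Big\}. \tag{1.2}
$$
Here $\lambda$ bounds $\|\rho\|$, $\delta$ measures misspecification of the response basis, and $\kappa_*$ is the value of $\kappa$ under ideal weights. There are no logarithmic gaps, and one data-driven estimator attains (1.2) whenever consistent estimation is possible.

Several of our tools have precedents. Yata and Aoshima (2010) used products of independent subsamples to remove noise bias. Zhong et al. (2005) used ridge regularization in inverse regression, and Hsu, Kakade and Zhang (2014) analyzed ridge regression with random design. Lemma A.3 is in the spirit of Koltchinskii and Mendelson (2015). The last two entries of (1.2) have the form of the bounds of Srebro, Sridharan and Tewari (2010) and Shamir (2015) for norm-constrained linear prediction. Shamir's lower bounds, like two of ours, use rare events and an optimized dimension.

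Section 2 gives the model, Section 3 the estimators and Section 4 the conditions. The results are in Sections 5 and 6, and Section 7 is a discussion. All proofs are in the appendices.

We write $\|A\|$ and $\|A\|_F$ for the spectral and Frobenius norms, $\|A\|_M^2=\operatorname{tr}(A^TMA)$, $\sigma_j(A)$ for the $j$th largest singular value, $A^+$ for the Moore–Penrose inverse and $P_A$ for the projection onto the column span of $A$. The relation $a\lesssim b$ means $a=O(b)$. Limits are as $n\to\infty$, and $p$ may depend on $n$ in any way.

## 2. Model

As in CFR, we condition on the responses and assume that
$$
X_i=\mu+\Gamma\xi_i+\varepsilon_i,\qquad i=1,\dots,n,N. \tag{2.1}
$$
The matrix $\Gamma\in\mathbb R^{p\times d}$ and the coordinates $\xi_i=\xi(Y_i)$ are unknown, with $\sum_{i=1}^n\xi_i=0$. The $\varepsilon_i$ are independent copies of a vector $\varepsilon$ with mean $0$ and covariance $\Delta>0$. The reduction is
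$$
R(X)=A_*^T(X-\mu),\qquad A_*=\Delta^{-1}\Gamma(\Gamma^T\Delta^{-1}\Gamma)^{-1}.
$$
For a weight matrix $W>0$, put $\rho=W^{1/2}\Delta W^{1/2}$, $A_W=W\Gamma(\Gamma^TW\Gamma)^{-1}$ and $\nu=(A_W-A_*)^T\varepsilon_N$.

The user supplies centered basis vectors $f_i=f(Y_i)\in\mathbb R^r$, where $d\le r$ are fixed and known. Let $\mathbb F$ and $\Xi$ have rows $f_i^T$ and $\xi_i^T$, $i\le n$. After a linear change of basis, $\mathbb F^T\mathbb F=nI_r$. We keep CFR's scaling $\Xi^TP_{\mathbb F}\Xi=nI_d$. Then $V=\mathbb F^T\Xi/n$ has orthonormal columns, and
$$
\xi_i=V^Tf_i+\zeta_i,
$$
where the residuals $\zeta_i$ vanish if $f$ is correctly specified.

The scaling determines $R$ only up to an orthogonal matrix. We therefore estimate its isometric copy $VR(X_N)\in\mathbb R^r$, which has no such ambiguity.

## 3. Estimation

Divide the sample into nine consecutive blocks whose sizes $n_b$ differ by at most one. Let $\operatorname{cov}_b$ and $\operatorname{var}_b$ denote sample covariances within block $b$, with divisor $n_b$, and let $\bar X_b$ be the block mean. Put
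$$
\Phi_b=\operatorname{var}_b(f),\qquad \widehat B_b=\operatorname{cov}_b(X,f)\Phi_b^{-1},\qquad V_b=\Phi_b^{-1}\operatorname{cov}_b(f,\xi).
$$
We first estimate the span of $A_*$, and then the location and scale of the reduction.

### 3.1. Directions

Let $\widehat W$ be a symmetric estimator of $W$ computed from block 4, or let $\widehat W=W$ if $W$ is known. Let $\widehat V$ contain the first $d$ left singular vectors of $\widehat B_1^T\widehat W\widehat B_2$. Set
$$
g_i=\widehat V^Tf_i,\qquad \widehat\Gamma=\operatorname{cov}_3(X,g),\qquad \widehat\Sigma=\operatorname{var}_3(X).
$$
The weighted directions are $A_\infty=\widehat W\widehat\Gamma$. When $\widehat W=W$, we also use the ridge directions
$$
A_\tau=(\widehat\Sigma+\tau W^{-1})^{-1}\widehat\Gamma,\qquad \tau\ge p/n.
$$

### 3.2. Choice of $\tau$

Take $\widehat W=W$, let $t=\min(p,\sqrt n)$, and let
$$
\mathcal T=\{p/n\}\cup\{2^j:\ j\in\mathbb Z,\ \max(1,p/n)\le2^j\le2p/\sqrt n\}.
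$$
This grid has $O(\log t)$ points. Define
$$
\mathrm{RMS}(A)=\min_{M\in\mathbb R^{d\times d}}\operatorname{tr}\operatorname{var}_4(g-M^TA^TX).
$$
Give $A_\infty$ the score $\mathrm{RMS}(A_\infty)$, and give each $A_\tau$, $\tau\in\mathcal T$, the score $(1+t/n)\mathrm{RMS}(A_\tau)$. Let $A_{\rm sel}$ be a candidate with the smallest score. The factor $1+t/n$ protects $A_\infty$ when its error is smaller than the validation noise.

### 3.3. Calibration

Choose one of the rules $A_\infty$, $A_\tau$, $A_{\rm sel}$. Apply it to blocks 1–4 to get $A^{(1)}$, and in the same way to blocks 5–8 to get $A^{(2)}$. Put $\widehat M=(A^{(1)T}\widehat B_9)(A^{(2)T}\widehat B_9)^+$ and
$$
T_i=\begin{cases}\widehat MA^{(2)T}(X_i-\bar X_9),& i\text{ in blocks 1–4},\\ A^{(1)T}(X_i-\bar X_9),& i\text{ in blocks 5–9, or } i=N.\end{cases}
$$
With $\bar T=n^{-1}\sum_{i=1}^nT_i$ and $\widehat C=n^{-1}\sum_{i=1}^nT_if_i^T$, the estimator is
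$$
\widetilde R(X_N)=\widehat C^+(T_N-\bar T). \tag{3.1}
$$
It is a $d$-dimensional affine reduction of $X_N$. We denote the three versions by $\widetilde R_\infty$, $\widetilde R_\tau$ and $\widetilde R_{\rm sel}$.

## 4. Standing conditions

Fix a sufficiently large constant $C_0$, and assume $p\ge p_0=16(r+1)$. The following parameters may vary with $n$:
$$
1\le h\le p,\qquad 1\le\lambda\le p,\qquad \max(1,h/\lambda)\le h_*\le h,\qquad 0\le\delta\le1.
$$
We write $\kappa_*=\{p/(h_*n)\}^{1/2}$.

### 4.1. Signal and design

Two conditions are assumed throughout.

- **(U.1)** $C_0^{-1}hI_d\le\Gamma^TW\Gamma\le C_0hI_d$, $\ \|\xi_N\|\le C_0$ and $n^{-1}\sum_{i=1}^n\|\zeta_i\|^2\le C_0\delta^2$.
- **(U.2)** $\|\Phi_b-I_r\|\le0.1$ and $\|V_b-V\|\le0.1$ for $b=1,\dots,9$.

The first part of (U.1) is CFR's definition of the signal rate. Condition (U.2) is not in CFR. By the strong law, it holds almost surely for all large $n$ if the responses are a random sample, $f(Y)$ and $\xi(Y)$ have finite nonsingular covariances, and $\operatorname{cov}(\xi,f)$ has rank $d$. The average in (U.1) is then bounded as well.

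### 4.2. Constraints on the errors

The next conditions are used only where stated.

- **(E.1)** $\|\rho\|\le C_0\lambda$ and $\mathrm E(\varepsilon^TW\varepsilon)^2\le C_0p^2$.
- **(E.2)** $\rho\ge C_0^{-1}I_p$ and $\Gamma^T\Delta^{-1}\Gamma\ge C_0^{-1}h_*I_d$.
- **(E.3)** $\mathrm E(x^T\varepsilon)^4\le C_0(x^T\Delta x)^2$ for all $x\in\mathbb R^p$.

The moment bound in (E.1) is equivalent to CFR's conditions (W.1) and (W.2), and it gives $\operatorname{tr}\rho\lesssim p$. The bounds on $\rho$ force the eigenvalues of $\Gamma^T\Delta^{-1}\Gamma$ to have order between $h/\lambda$ and $h$, which explains the range of $h_*$. Condition (E.3) holds for normal errors, and whenever $\Delta^{-1/2}\varepsilon$ has independent elements with bounded fourth moments.

### 4.3. Minimax rates

Fix a known $W$ and a design $\mathbb F$ that satisfies the first half of (U.2). We consider three classes of regressions that satisfy (U.1) and (U.2).

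- In $\mathcal P_{\rm or}$, the error covariance is known: $\Delta=W^{-1}$.
- In $\mathcal P_0$, (E.1) holds and $\|\rho\|_F\le C_0\phi$, where $\lambda\le h$ and $\lambda\le\phi\le\sqrt{p\lambda}$. These are the error conditions behind (1.1).
- In $\mathcal P_1$, (E.1)–(E.3) hold.

The $\xi_i$ are otherwise unrestricted, as they are when $Y$ is continuous and nothing more is known about the function $\xi$.

**Definition 4.1.** A sequence $a_n\le1$ is a *lower bound* for a class if there is a $c>0$ such that, for all large $n$,
$$
\inf_T\ \sup\ P\{\|T-VR(X_N)\|\ge ca_n\}\ge0.1.
$$
The supremum is over the class, and the infimum is over all measurable functions of $X_1,\dots,X_n,X_N$. A lower bound is the *minimax rate, attained by $\widetilde R$*, if $\widetilde R(X_N)-VR(X_N)=O_p(a_n)$ uniformly over the class whenever $a_n\to0$.

In each class the estimator $0$ has error $O_p(1)$, so it is rate optimal when $a_n\asymp1$.

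## 5. Weights converging in spectral norm

### 5.1. Theoretical results

Our first result is the direct counterpart of (1.1).

**Proposition 5.1.** *Assume that $\|\rho\|=O(h)$ and $\psi=O(1)$. Assume also that the weight estimators from blocks 4 and 8 satisfy $\|W^{-1/2}(\widehat W-W)W^{-1/2}\|=O_p(\omega)$, where $\omega\to0$. Then*
$$
\widetilde R_\infty(X_N)-VR(X_N)=V\nu+O_p(\psi)+O_p\Big\{\Big(\frac{\|\rho\|}h\Big)^{1/2}(n^{-1/2}+\omega)\Big\}.
$$

CFR's conditions (W.1), (W.2), (S.2) and $\kappa=O(1)$ are not needed. Since $\|\rho\|_F^2\le\|\rho\|\operatorname{tr}\rho$ and $n^{-1/2}\le\kappa$, we obtain the following form.

**Corollary 5.1.** *If also $\operatorname{tr}\rho=O(p)$, then*
$$
\widetilde R_\infty(X_N)-VR(X_N)=V\nu+(\|\rho\|/h)^{1/2}\,O_p(\kappa+\omega).
$$

For any consistent estimator of $W=\Delta^{-1}$, such as the SPICE estimator used by CFR, we have $\nu=0$ and $\rho=I_p$. The whole bound (1.1) is then divided by $\sqrt h$.

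### 5.2. Optimality

**Proposition 5.2.** *The following minimax rates are attained by $\widetilde R_\infty$ with $\widehat W=W$:*

1. *$\min(1,\kappa/\sqrt h)$ for $\mathcal P_{\rm or}$;*
2. *$\min\{1,\sqrt{\lambda/h}+\phi/(h\sqrt n)\}$ for $\mathcal P_0$.*

By part 1, the oracle error in an abundant regression ($h\asymp p$) is $(np)^{-1/2}$, whereas $\kappa\asymp n^{-1/2}$. An oracle can be consistent exactly when $p/(nh^2)\to0$, which allows $\kappa\to\infty$. The two terms in part 2 are the largest orders of $\nu$ and $\psi$ in the class. Further progress thus requires more information about the errors.

## 6. Bounded kurtosis and unstructured $\Delta$

### 6.1. The exact rate

We now state the main result. In this section $\widehat W=W$; the simplest choice is $W=I_p$. Define
$$
\alpha^2=\frac\lambda h(1+\kappa^2),\qquad \beta^2=\kappa_*^2+\min\Big(\delta\kappa_*,\frac{\delta^2p}n\Big).
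$$

**Proposition 6.1.** *The minimax rate for $\mathcal P_1$ is $\min(1,\alpha,\beta)$, and it is attained by $\widetilde R_{\rm sel}$. The lower bound holds even for the subclass with normal errors.*

The estimator does not use $h$, $h_*$, $\lambda$, $\delta$ or $C_0$. Uniformly consistent estimation is possible if and only if $\min(\alpha,\beta)\to0$. Substitution gives four extreme cases.

**Corollary 6.1.** *If $h_*=h$, the minimax rate for $\mathcal P_1$ is the smaller of $1$ and the entry below.*

| | Correct basis, $\delta=0$ | Misspecified basis, $\delta=1$ |
|---|---|---|
| $\lambda=1$ | $\min\{\kappa,(1+\kappa)/\sqrt h\}$ | $\min\{\sqrt{p/n},(1+\kappa)/\sqrt h\}$ |
| $\lambda=p$ | $\kappa$ | $\min\{\sqrt{p/n},\sqrt\kappa\}$ |

Thus $\kappa$ is the exact rate when the basis is correct and the unknown correlations may be strong. In that case $\nu$ need not vanish, so (1.1) with a fixed weight does not give consistency.

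The table also shows a cost of misspecification that is not visible in (1.1). If $h=\lambda=p\ge\sqrt n$, the rate is $n^{-1/2}$ with a correct basis and $n^{-1/4}$ with a misspecified one.

Proposition 6.1 becomes false if either (E.3) or the lower bound on $\rho$ is deleted; see the end of Appendix B.

### 6.2. A correct basis

With a correct basis, the rate $\kappa_*$ requires no selection of $\tau$. For $p\ge n$ it requires no moments beyond the second.

**Proposition 6.2.** *Assume (E.2), $\operatorname{tr}\rho=O(p)$, $\delta=0$ and $\kappa_*\to0$. If $p\ge n$ or (E.3) holds, then*
$$
\widetilde R_{p/n}(X_N)-VR(X_N)=O_p(\kappa_*).
$$

For unknown $\Delta$, Propositions 6.1 and 6.2 of CFR give this order under normal errors, with either diagonal $\Delta$ or $\lim p/n<1$. Their SPICE bound requires bounded eigenvalues and has the extra term $\{(s+1)n^{-1}\log p\}^{1/2}$, where $s$ counts the nonzero off-diagonal elements of $\Delta^{-1}$. Here $\Delta^{-1}$ may be dense and $\|\rho\|$ may have order $p$.

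## 7. Discussion

The results determine rates and not constants. They concern the estimators of Section 3, and we do not claim that CFR's original estimators attain them. The nine blocks make the proofs short, and a practical version would probably average over splits.

We have treated $d$ and $r$ as fixed. The cost of misspecification is a worst case over coordinate functions. If $\xi$ is known to be smooth, a growing basis could reduce $\delta$, and Proposition 6.1 indicates how much could be gained.

## Appendix A: Upper bounds

Replacing $X$ by $W^{1/2}X$ leaves the reductions unchanged, so we take $W=I_p$ and $\rho=\Delta$. Every argument applies along any subsequence and any sequence of regressions in the class, which gives uniformity. "With high probability" means with probability tending to one. For fixed $K$ and $c_i$,
$$
\mathrm E\Big\|K\sum_ic_i\varepsilon_i\Big\|^2=\operatorname{tr}(K\Delta K^T)\sum_ic_i^2. \tag{A.1}
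$$
We use this with Markov's inequality, often conditionally on other blocks. When $\Gamma^TA$ is invertible, write $\bar A=A(\Gamma^TA)^{-1}$.

### A.1. Calibration and weighted directions

**Lemma A.1.** *Suppose that $\bar A^{(j)}$ exists with high probability and $\|\bar A^{(j)}\|_\Delta=O_p(v)$ for $j=1,2$, where $v=o(\sqrt n)$. Then*
$$
\widetilde R(X_N)-VR(X_N)=V(\bar A^{(1)}-A_*)^T\varepsilon_N+O_p(v/\sqrt n)\,(1+\|\bar A^{(1)T}\varepsilon_N\|).
$$

*Proof.* First compute (3.1) with $\bar A^{(j)}$ in place of $A^{(j)}$. By (A.1), $\bar A^{(j)T}\widehat B_9=V_9^T+O_p(v/\sqrt n)$. Since $\sigma_d(V_9)\ge0.9$, we get $\widehat M=I_d+O_p(v/\sqrt n)$. Next,
$$
\bar A^{(j)T}(X_i-\bar X_9)=\xi_i-\bar\xi_9+\bar A^{(j)T}(\varepsilon_i-\bar\varepsilon_9).
$$
Each $\bar A^{(j)}$ is applied only to errors that are independent of it, and $n^{-1}\sum\|\xi_i\|^2=O(1)$. Hence, with remainders $O_p(v/\sqrt n)$, the quantities $\bar T$, $\widehat C$ and $T_N-\bar T$ equal $-\bar\xi_9$, $V^T$ and $\xi_N+\bar A^{(1)T}\varepsilon_N$. In particular $\widehat C^+=V+O_p(v/\sqrt n)$. The expansion follows from $R(X_N)=\xi_N+A_*^T\varepsilon_N$.

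Finally, $(LC)^+=C^+L^{-1}$ when $C$ has full row rank and $L$ is invertible. So with high probability (3.1) is the same for $A^{(j)}$ and $\bar A^{(j)}$. ∎

Put $q=\{\|\Delta\|/(hn)\}^{1/2}+\|\Delta\|_F/(hn)$ and $J=\widehat V^TV$.

**Lemma A.2.** *Let $\widehat W=I_p$ and $q\to0$. With high probability, $\sigma_d(J)\ge3/4$ and $\sigma_d\{\operatorname{cov}_b(\xi,g)\}\ge3/4$ for every $b$. Also,*
$$
n^{-1}\sum_{i=1}^n\|\xi_i-J^Tg_i\|^2=O_p(\delta^2+q^2).
$$

*Proof.* Write $\widehat B_b=\Gamma V_b^T+E_b$. By (A.1) and independence, $\Gamma^TE_b=O_p\{(h\|\Delta\|/n)^{1/2}\}$ and $E_1^TE_2=O_p(\|\Delta\|_F/n)$. Thus
$$
\widehat B_1^T\widehat B_2=V_1\Gamma^T\Gamma V_2^T+E,\qquad \|E\|=O_p(hq).
$$
Let $\widehat Q=I_r-\widehat V\widehat V^T$. The leading term has rank $d$, so $\|\widehat Q\widehat B_1^T\widehat B_2\|\le\|E\|$ and $\|\widehat QV_1\Gamma^T\Gamma V_2^T\|\le2\|E\|$. Since $\sigma_d(\Gamma^T\Gamma V_2^T)\gtrsim h$,
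$$
\|\widehat QV\|\le\|V_1-V\|+O_p(q).
$$
This is at most $0.2$ with high probability. Then $J^TJ=I_d-V^T\widehat QV$ gives $\sigma_d(J)\ge0.97$. By (U.2), $\operatorname{cov}_b(g,\xi)=\widehat V^T\Phi_bV_b$ is within $0.21$ of $J$.

The last claim follows from $\xi_i-J^Tg_i=V^T\widehat Qf_i+\zeta_i$ and $V_1-V=\Phi_1^{-1}\operatorname{cov}_1(f,\zeta)=O(\delta)$. ∎

*Proof of Proposition 5.1.* First let $\widehat W=I_p$. The hypotheses give $q\to0$. With $H=\operatorname{cov}_3(\xi,g)$ and $E=\operatorname{cov}_3(\varepsilon,g)H^{-1}$, we have $A_\infty=(\Gamma+E)H$. Lemma A.2 and (A.1) give
$$
\|E\|_\Delta=O_p(h\psi),\qquad \Gamma^TE=O_p\{(h\|\Delta\|/n)^{1/2}\}=o_p(h).
$$
Direct multiplication shows that
$$
\overline{\Gamma+E}-A_W=(E-A_W\Gamma^TE)(\Gamma^T\Gamma+\Gamma^TE)^{-1}. \tag{A.2}
$$
Since $\|A_W\|_\Delta^2\lesssim\|\Delta\|/h$ and $\|\Delta\|\le\|\Delta\|_F$, we obtain
$$
\|\bar A_\infty-A_W\|_\Delta=O_p(\psi). \tag{A.3}
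$$

Now let $\widehat W=I_p+S$ and condition on block 4. When $\|S\|\le1/2$, the matrix $\widehat W$ is a fixed weight whose $h$, $\|\rho\|$ and $\|\rho\|_F$ are within a factor of two of those for $I_p$. So (A.3) gives $\|\bar A_\infty-A_{\widehat W}\|_\Delta=O_p(\psi)$. Identity (A.2) with $E=S\Gamma$ gives $\|A_{\widehat W}-A_W\|_F=O_p(\omega/\sqrt h)$. Hence
$$
\|\bar A_\infty-A_W\|_\Delta=O_p\{\psi+\omega(\|\Delta\|/h)^{1/2}\}.
$$
Apply Lemma A.1 with $v=(\|\Delta\|/h)^{1/2}+\psi=O(1)$, and apply (A.1) to $\varepsilon_N$. ∎

The matrix $A_*\Gamma^T$ is the projection onto $\operatorname{span}(A_*)$ in the $\Delta$ inner product. Therefore
$$
\|A_W-A_*\|_\Delta=\|(I_p-A_*\Gamma^T)A_W\|_\Delta\lesssim(\|\Delta\|/h)^{1/2}. \tag{A.4}
$$
This bounds $\nu$. The upper bounds in Proposition 5.2 now follow from Proposition 5.1 and Corollary 5.1.

### A.2. Ridge directions

For the rest of Appendix A, assume $\widehat W=I_p$, (E.2), $\operatorname{tr}\Delta\lesssim p$ and $q\to0$. We have $q\lesssim\kappa+\kappa^2$, and in $\mathcal P_1$ also $q\lesssim\alpha$. So $q\to0$ in every case that we need.

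Let $\Sigma=\Delta+\Gamma\Gamma^T$ and $\ell(A)=\min_M\|AM-A_*\|_\Sigma$. If $D=AM-A_*$ satisfies $\|\Gamma^TD\|\le1/2$, then $\bar A$ exists and
$$
\bar A-A_*=(I_p-A_*\Gamma^T)D(I_d+\Gamma^TD)^{-1}. \tag{A.5}
$$
Thus $\|\bar A-A_*\|_\Delta\le2\ell(A)$ when $\ell(A)\le1/2$. Conversely $\ell(A)\le\|\bar A-A_*\|_\Delta$, because $\Gamma^T(\bar A-A_*)=0$.

By (E.2), both $\|A_*\|_\Delta^2$ and $\|A_*\|_F^2$ are $O(1/h_*)$. Lemma A.1 therefore shows that, for $a_n\to0$,
$$
\ell(A^{(1)})+\ell(A^{(2)})=O_p(a_n)\ \Longrightarrow\ \widetilde R(X_N)-VR(X_N)=O_p\{a_n+(nh_*)^{-1/2}\}. \tag{A.6}
$$

**Lemma A.3.** *There is a $\Lambda=O_p(1)$ such that, for all $x\in\mathbb R^p$ and $\tau\ge p/n$,*
$$
(\mathrm E|x^T\varepsilon|)^2+\|\Gamma^Tx\|^2\le\Lambda\,x^T(\widehat\Sigma+\tau I_p)x.
$$
*Under (E.3), $\Lambda$ can be chosen so that also $\Sigma+\tau I_p\le\Lambda(\widehat\Sigma+\tau I_p)$.*

*Proof.* Sums are over block 3. The symmetrization and contraction inequalities [Ledoux and Talagrand (1991), Lemma 6.3 and Theorem 4.12] give
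$$
\mathrm E\sup_{\|x\|\le1}\Big|\frac1{n_3}\sum|x^T\varepsilon_i|-\mathrm E|x^T\varepsilon|\Big|\le4\,\mathrm E\Big\|\frac1{n_3}\sum\pm\varepsilon_i\Big\|\le4\Big(\frac{\operatorname{tr}\Delta}{n_3}\Big)^{1/2},
$$
where the signs are independent and symmetric. Hence, uniformly in $x$,
$$
(\mathrm E|x^T\varepsilon|)^2\le\frac2{n_3}\sum(x^T\varepsilon_i)^2+O_p(p/n)\|x\|^2.
$$
Let $\mathbf e$ be the error matrix of block 3. Let $P$ project onto the span of the constant vector and the columns of $\Xi$ in that block. Then $n_3x^T\widehat\Sigma x\ge\|(I-P)\mathbf ex\|^2$ and $\mathrm E\|P\mathbf e\|_F^2\le(d+1)\operatorname{tr}\Delta$. Thus
$$
\frac1{n_3}\sum(x^T\varepsilon_i)^2\le x^T\widehat\Sigma x+O_p(p/n)\|x\|^2,
$$
which bounds the first term of the lemma.

For the second term, $\Gamma\operatorname{cov}_3(\xi,g)=\widehat\Gamma-\operatorname{cov}_3(\varepsilon,g)$. The Cauchy–Schwarz inequality gives $\|\widehat\Gamma^Tx\|^2\le1.1\,x^T\widehat\Sigma x$, and (A.1) gives $\|\operatorname{cov}_3(\varepsilon,g)\|^2=O_p(p/n)$. Now use Lemma A.2.

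Finally, Hölder's inequality gives $(\mathrm EU^2)^3\le(\mathrm E|U|)^2\,\mathrm EU^4$. Under (E.3) this implies $x^T\Delta x\le C_0(\mathrm E|x^T\varepsilon|)^2$. ∎

Write $\eta_i=A_*^T\varepsilon_i$, $R_i=\xi_i+\eta_i$ and $u_i=\varepsilon_i-\Gamma\eta_i$. Then
$$
X_i=\mu+\Gamma R_i+u_i,\qquad \mathrm E(u\eta^T)=0,\qquad \operatorname{var}(u)\le\Delta,\qquad \mathrm E\|\eta\|^2\lesssim1/h_*.
$$
For $b=3,4$, regress $g$ on $R$ within the block, and put
$$
M_b=\operatorname{var}_b(R)^{-1}\operatorname{cov}_b(R,g),\quad w_i=g_i-M_b^TR_i,\quad s_b^2=\operatorname{tr}\operatorname{var}_b(w),\quad G_b=\operatorname{cov}_b(X,w).
$$

**Lemma A.4.** *The matrices $M_b$ and $M_b^{-1}$ are $O_p(1)$, and $s_b^2=O_p(\delta^2+q^2+1/h_*)$. Under (E.3), for any matrix $K$ determined by the blocks before $b$,*
$$
\|KG_b\|_F^2=O_p(1)\,(s_b^2+1/h_*)\operatorname{tr}(K\Delta K^T)/n.
$$

*Proof.* We have $\operatorname{cov}_b(R,g)=\operatorname{cov}_b(\xi,g)+O_p(n^{-1/2})$. Also $\operatorname{var}_b(R)=O_p(1)$ and $1.1\operatorname{var}_b(R)\ge\operatorname{cov}_b(R,g)\operatorname{cov}_b(g,R)$. The claims about $M_b$ follow from Lemma A.2. So does the bound on $s_b$, because $s_b^2\le\operatorname{tr}\operatorname{var}_b(g-J^{-T}R)$.

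Since $\operatorname{cov}_b(R,w)=0$,
$$
G_b=\operatorname{cov}_b(u,g-M_b^T\xi)-\operatorname{cov}_b(u,\eta)M_b.
$$
Let $\mathbb U$ have rows $u_i^T$ for $i$ in the block. Let $P$ project onto the span of the centered columns of $g$ and $\xi$ there. This projection has rank at most $2d$ and is independent of $\mathbb U$, so $\mathrm E\|P\mathbb UK^T\|_F^2\le2d\operatorname{tr}(K\Delta K^T)$ given the earlier blocks. The first term is then controlled by
$$
\|K\operatorname{cov}_b(u,g-M_b^T\xi)\|_F\le n_b^{-1/2}\|P\mathbb UK^T\|_F\,\{s_b+O_p(h_*^{-1/2})\}.
$$

For the second term, the matrices $Ku_i\eta_i^T$ are conditionally independent with mean zero. Condition (E.3) and the Cauchy–Schwarz inequality give $\mathrm E\|Ku\eta^T\|_F^2\lesssim\operatorname{tr}(K\Delta K^T)/h_*$. Their average therefore has the required order. So does the product $K\bar u_b\bar\eta_b^T$, by (A.1). ∎

Put $\Omega=\widehat\Sigma+\tau I_p$. Since $\widehat\Gamma=\widehat\Sigma A_*M_3+G_3$,
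$$
D:=A_\tau M_3^{-1}-A_*=\Omega^{-1}(G_3M_3^{-1}-\tau A_*). \tag{A.7}
$$
Suppose that (E.3) holds and $\kappa_*\to0$. Two applications of Lemma A.3 give
$$
\|D\|_\Sigma\le\Lambda\|(\Delta+\tau I_p)^{-1/2}(G_3M_3^{-1}-\tau A_*)\|_F.
$$
Use Lemma A.4 with $K=(\Delta+\tau I_p)^{-1/2}$, noting that
$$
\operatorname{tr}(K\Delta K^T)\lesssim\frac p{\max(1,\tau)}\le\min(n,p),\qquad q^2\lesssim\kappa_*^2\le\frac\tau{h_*}.
$$
For any nonrandom $\tau\ge p/n$, this yields
$$
\ell(A_\tau)^2=O_p\Big\{\frac\tau{h_*}+\frac{\delta^2p}{n\max(1,\tau)}\Big\}. \tag{A.8}
$$

*Proof of Proposition 6.2.* Let $\tau=p/n$. Under (E.3), use (A.8) and (A.6).

Suppose instead that $p\ge n$. The Cauchy–Schwarz inequality gives $\|G_3\|_{\Omega^{-1}}\le s_3$, so (A.7) implies
$$
\|D\|_\Omega=O_p(q+h_*^{-1/2}+\sqrt{\tau/h_*})=O_p(\kappa_*).
$$
By the first part of Lemma A.3, both $\Gamma^TD$ and $D^T\varepsilon_N$ are $O_p(\kappa_*)$. By (A.5), so is $(\bar A_\tau-A_*)^T\varepsilon_N$. Moreover,
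$$
\|D\|_\Delta^2\lesssim p\|D\|_F^2\le n\|D\|_\Omega^2.
$$
Lemma A.1 therefore applies with $v=\sqrt n\,\kappa_*$. ∎

### A.3. The upper bound in Proposition 6.1

By (A.6) and $(nh_*)^{-1/2}\le\min(\alpha,\beta)$, it suffices to prove two claims: $\ell(A_{\rm sel})=O_p(\beta)$ if $\beta\to0$, and $\ell(A_{\rm sel})=O_p(\alpha)$ if $\alpha\to0$.

*Step 1: the validation criterion.* Condition on blocks 1–3. Let $\mathcal S$ be the span of the columns of $A_*$ and of all the candidates. Its dimension is at most a nonrandom $m=O(\log t)$. Let the columns of $K^T$ be a basis of $\mathcal S$ with $K\Delta K^T=I$. By (E.3) and (A.1),
$$
\|K\operatorname{var}_4(\varepsilon)K^T-I\|_F=O_p(m/\sqrt n),\qquad \|K\operatorname{cov}_4(\varepsilon,\xi)\|_F=O_p(\sqrt{m/n}).
$$
The matrix $\operatorname{var}_4(\xi)$ is bounded, and it is at least $V_4^T\Phi_4V_4\ge0.7I_d$. Hence there are constants $c,C>0$ such that, with high probability,
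$$
c\,x^T\Sigma x\le x^T\operatorname{var}_4(X)x\le C\,x^T\Sigma x\qquad\text{for all }x\in\mathcal S.
$$
For a candidate $A$ and $D=AM-A_*M_4$,
$$
\operatorname{tr}\operatorname{var}_4(g-M^TA^TX)=s_4^2-2\operatorname{tr}(D^TG_4)+\|D\|_{\operatorname{var}_4(X)}^2,
$$
and $2|\operatorname{tr}(D^TG_4)|\le(c/2)\|D\|_\Sigma^2+\Theta$, where $\Theta=(2/c)\|KG_4\|_F^2$. Minimize over $M$ and use Lemma A.4. For some $\Lambda=O_p(1)$, simultaneously for all candidates,
$$
\Lambda^{-1}\ell(A)^2-\Theta\le\mathrm{RMS}(A)-s_4^2\le\Lambda\ell(A)^2+\Theta,\qquad \Theta=O_p(m/n)(s_4^2+1/h_*). \tag{A.9}
$$

*Step 2: $\beta\to0$.* Let $\tau_*=\delta\sqrt{ph_*/n}$, so that $\tau_*\le p/\sqrt n$ and $\delta^2p/n=\tau_*\delta\kappa_*$. If $\tau_*\le\max(1,p/n)$, choose $\tau=p/n$. Otherwise choose $\tau\in\mathcal T\cap[\tau_*,2\tau_*]$. In both cases (A.8) gives $\ell(A_\tau)=O_p(\beta)$.

Since $\mathrm{RMS}(A_{\rm sel})\le(1+t/n)\mathrm{RMS}(A_\tau)$ and $m\lesssim t$, (A.9) yields
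$$
\ell(A_{\rm sel})^2=O_p\{\beta^2+(t/n)(\delta^2+q^2+1/h_*)\}.
$$
Here $q^2$ and $t/(nh_*)$ are $O(\kappa_*^2)$. Also $\delta^2t/n\le\min(\delta^2p/n,\delta\kappa_*)$, because $\kappa_*\ge n^{-1/2}$. This proves the first claim.

*Step 3: $\alpha\to0$.* Since $\psi\lesssim\alpha$, (A.3) and (A.4) give $\ell(A_\infty)=O_p(\alpha)$. If a ridge candidate is selected, then $(1+t/n)\mathrm{RMS}(A_{\rm sel})\le\mathrm{RMS}(A_\infty)$, and (A.9) gives
$$
\Lambda^{-1}\ell(A_{\rm sel})^2\le\Lambda\ell(A_\infty)^2+3\Theta-(t/n)s_4^2.
$$
Now $p\ge h\to\infty$, so $t\to\infty$ and $m/t\to0$. Hence $3\Theta\le(t/n)(s_4^2+1/h_*)$ with high probability. The right-hand side is then at most $\Lambda\ell(A_\infty)^2+1/h_*$. Since $1/h_*\le\lambda/h\le\alpha^2$, the second claim follows. ∎

## Appendix B: Lower bounds

We take $W=I_p$, $\mu=0$ and $V=(I_d,0)^T$. For $j=2,\dots,d$, set $\xi_{ij}=f_{ij}$ and $\xi_{Nj}=0$, and let one predictor equal $\sqrt h\,\xi_{ij}$ plus independent standard normal noise. Each construction below specifies further predictors for the first coordinate of $\xi$. Unused predictors are independent centered normal variables, with variance $1/p$ for $\mathcal P_0$ and variance $1$ otherwise.

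The predictors outside a construction have a fixed law and are independent of it, so they may be ignored. The first coordinate of $VR$ is the reduction for the construction. From now on $\xi_i$, $f_i$, $\zeta_i$ and $\eta_i=R(X_i)-\xi_i$ denote first coordinates. We write TV for total variation distance.

**Lemma B.1.** *Let $0<z\le1$. Consider a prior on all parameters except $\xi_N$ that gives the class probability at least $0.9$. Let $P_0$ and $P_z$ be the resulting laws of $(X_1,\dots,X_n,X_N,\eta_N)$ for $\xi_N=0$ and $\xi_N=z$. If $\mathrm{TV}(P_0,P_z)\le1/2$, then for every estimator the worst-case probability of an error of at least $z/2$ is at least $0.15$.*

*Proof.* The events $\{|T-\eta_N|<z/2\}$ and $\{|T-\eta_N-z|<z/2\}$ are disjoint. So the two error probabilities sum to at least $1/2$, and one of them is at least $1/4$. Parameters outside the class contribute at most $0.1$. ∎

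Revealing further variables can only increase TV. We also use $\mathrm{TV}\{N(0,\sigma^2),N(z,\sigma^2)\}\le z/(2\sigma)$.

### B.1. Unknown correlations

**Lemma B.2.** *Let $1\le s\le\min(\lambda,p/p_0)$, $\sigma^2=\delta^2+1/h_*$ and*
$$
v=\min\Big\{1,\ \frac\lambda h,\ \frac s{h_*},\ \frac{\sigma^2p}{4ns}\Big\},
$$
*where the last entry may be omitted if $s\le p/(16n)$. Then $\sqrt v$ is a lower bound for $\mathcal P_1$.*

*Proof.* Let $k=\lfloor p/(2s)\rfloor$, so that $k\ge p/(4s)\ge4(r+1)$. Use the $k+1$ predictors
$$
U_i=\sqrt h(\xi_i+\eta_i-\theta^TZ_i),\qquad Z_i\sim N(0,sI_k),
$$
where $\eta_i\sim N(0,1/h_*)$ is independent of $Z_i$. With $a=(h^{-1/2},\theta^T)^T$,
$$
\Gamma=(\sqrt h,0,\dots,0)^T,\qquad \Delta^{-1}=h_*aa^T+s^{-1}\operatorname{diag}(0,I_k).
$$
Thus $\Gamma^T\Delta^{-1}\Gamma=h_*$ and $A_*=a$, so the notation $\eta_i$ is consistent.

Let $Q$ project onto the orthogonal complement of the constant vector and the columns of $\mathbb F$. Use the independent priors
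$$
\theta\sim N\{0,v(ks)^{-1}I_k\},\qquad (\zeta_1,\dots,\zeta_n)^T\sim N(0,\delta^2Q).
$$
Conditions (U.1) and (U.2) hold with high probability. With probability at least $0.99$, $s\|\theta\|^2\le100v$. On that event,
$$
\|\Delta^{-1}\|\le102,\qquad \Delta_{11}=h/h_*+hs\|\theta\|^2\le101\lambda,\qquad \|\Delta\|\le102\lambda,\qquad \operatorname{tr}\Delta\le103p.
$$
The errors are normal, so (E.1)–(E.3) hold there.

Let $\mathbb Z$ have rows $Z_i^T$, $i\le n$. Given $\mathbb Z$ and $\theta$, the vector $(U_i/\sqrt h-f_i)_{i\le n}$ is normal with mean $-\mathbb Z\theta$ and covariance $\sigma^2Q+h_*^{-1}(I_n-Q)$. So the posterior of $\theta$ is normal, with covariance $C$ given by
$$
C^{-1}=\frac{ks}vI_k+\sigma^{-2}\mathbb Z^TQ\mathbb Z+h_*\mathbb Z^T(I_n-Q)\mathbb Z.
$$
With high probability $\|\mathbb Z\|_F^2\le2nks$. The middle matrix then has at most $\min\{n,nv/(4\sigma^2)\}\le k/4$ eigenvalues above $8ks/v$. The last matrix has rank at most $r+1\le k/4$. Hence at least $k/2$ eigenvalues of $C$ are at least $v/(9ks)$. Since $\mathrm E(1/\chi_j^2)=1/(j-2)$ and $k\ge8$, on this event
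$$
\mathrm E\{(Z_N^TCZ_N)^{-1}\mid\mathbb Z\}\le36/v.
$$

Given the training data, $Z_N$ and $\eta_N$, the only remaining observation is $\xi_N-\theta^TZ_N$. It is normal with variance $Z_N^TCZ_N$. Thus $\mathrm{TV}(P_0,P_z)\le3z/\sqrt v+o(1)$. Apply Lemma B.1 with $z=\sqrt v/10$. ∎

### B.2. Unknown direction

**Lemma B.3.** *Let $s\ge1$. Suppose that $k\ge2n+4$, or that $s=1$ and $k\ge6$. Consider the regressions with $k$ predictors, normal errors, $\xi_i=f_i$ for $i\le n$, and*
$$
\Gamma=\sqrt h\,\gamma,\qquad \Delta=\gamma\gamma^T+s(I_k-\gamma\gamma^T),\qquad \|\gamma\|=1.
$$
*For this family, $\min\{1,s\sqrt k/(h\sqrt n)\}$ is a lower bound.*

*Proof.* Let $\gamma$ be uniform on the sphere. Here $R(X)=\gamma^TX/\sqrt h$ and $\eta_i\sim N(0,1/h)$.

The training data are $j=n$ vectors of the form $y_i\gamma+u_i$, where the $u_i\sim N\{0,s(I_k-\gamma\gamma^T)\}$ are independent of each other and of $y=(y_i)$. If $s=1$, replace them by the sufficient statistic $n^{-1/2}\sum f_iX_i$, which has the same form with $j=1$. In both cases $\mathrm E\|y\|^2\le2nh$ and $k\ge2j+4$.

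Let $\Pi$ project onto the span of these $j$ vectors, and reveal $\Pi\gamma$. Write
$$
\gamma=aw+bw',\qquad a=\|\Pi\gamma\|,\quad b=\sqrt{1-a^2},
$$
with unit vectors $w$ and $w'$ in the ranges of $\Pi$ and $I_k-\Pi$. The likelihood depends on $\gamma$ only through $\Pi\gamma$. So $w'$ is conditionally uniform on the unit sphere of its subspace.

If $\mathbb U$ has rows $u_i^T$, then
$$
a^2=\max_{x\ne0}\frac{(x^Ty)^2}{(x^Ty)^2+\|\mathbb U^Tx\|^2},\qquad\text{so}\qquad \frac{a^2}{b^2}=y^T(\mathbb U\mathbb U^T)^{-1}y.
$$
The inverse Wishart mean is $\mathrm E(\mathbb U\mathbb U^T)^{-1}=I_j/\{s(k-j-2)\}$. Therefore $\mathrm E(a^2/b^2)\le4nh/(ks)$.

Take $z=c\min\{1,s\sqrt k/(h\sqrt n)\}$ and $\vartheta=z\sqrt{h/s}$. Then $\vartheta^2=c^2\min\{h/s,ks/(nh)\}\le c^2\sqrt k$, so
$$
\mathrm E(\vartheta a/b)^2\le4c^2,\qquad \mathrm E(\vartheta/b)^2\le5c^2\sqrt k. \tag{B.1}
$$

Condition on the training data, $\Pi\gamma$ and $\eta_N$. Put $m=\sqrt{h/s}\,(\xi_N+\eta_N)$, and denote its two possible values by $m_0$ and $m_0+\vartheta$. We have
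$$
X_N/\sqrt s=m\gamma+G(bw-aw')+G',
$$
where $G$ is standard normal and $G'$ is an independent standard normal vector in $\{w,w'\}^\perp$. After integrating out $w'$, this law is invariant under rotations of the range of $I_k-\Pi$. The part of $\Pi X_N$ orthogonal to $w$ is independent noise. So the following pair is sufficient for $m$:
$$
L=\frac{w^TX_N}{\sqrt s}=am+bG,\qquad \frac{\|(I_k-\Pi)X_N\|^2}s=\frac{(m-aL)^2}{b^2}+\chi^2_{k-j-1}.
$$

The chi-squared variable is independent of $L$, and its density is unimodal and $O(k^{-1/2})$. Shifting it by $x$ therefore changes its law by at most $C|x|/\sqrt k$ in TV, for an absolute constant $C$. Compare first the laws of $L$, and then the conditional laws of the second statistic. This gives
$$
\mathrm{TV}(P_0,P_z)\le\mathrm E\frac{\vartheta a}{2b}+\frac C{\sqrt k}\,\mathrm E\frac{\vartheta^2+2\vartheta|m_0-aL|}{b^2},
$$
with expectations under $\xi_N=0$. There $m_0-aL=b(bm_0-aG)$ and $\mathrm E\{(bm_0-aG)^2\mid a\}\le1$. By (B.1), the distance is at most $c+C(5c^2+2\sqrt5\,c)$. Choose $c$ small and apply Lemma B.1. ∎

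### B.3. Rare errors

**Lemma B.4.** *The sequence $\sqrt{\lambda/h}$ is a lower bound for $\mathcal P_0$.*

*Proof.* Let $\pi=1/\{10(n+1)\}$. Let $e,e',o$ be independent, where $e,e'$ are standard normal, $P(o=1)=P(o=-1)=\pi/2$ and $P(o=0)=1-\pi$. Take $\xi_i=f_i$ and $\xi_N=0$. For $j=0,1$, use the two predictors
$$
U=\sqrt h\,\xi+\sqrt\lambda(e+e'),\qquad Z=\sqrt\pi\,e+jo.
$$
Both regressions belong to $\mathcal P_0$. Their reductions are $h^{-1/2}\{U-\sqrt{\lambda/\pi}\,Z/(1+j)\}$.

With probability at least $1/2$, all $n+1$ copies of $o$ vanish and $|e_N|\ge1/2$. The two data sets then coincide, while the two targets differ by at least $\sqrt{\lambda/h}/4$. So in one of the regressions, the error is at least $\sqrt{\lambda/h}/8$ with probability at least $1/4$. ∎

### B.4. Completion of the proofs

*Lower bounds in Proposition 5.2.* For part 1, use Lemma B.3 with $s=1$ and $k=p-d+1$.

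For part 2, Lemma B.4 gives the first term. For the second, let $s=\lambda$ and $k=\lceil\phi^2/(2\lambda^2)\rceil$. Then $k\le p-d+1$, $ks\le p$ and $\phi^2/2\le ks^2\le\phi^2$, so the family of Lemma B.3 lies in $\mathcal P_0$. If $k\ge2n+4$, that lemma gives $\min\{1,\phi/(h\sqrt n)\}$. Otherwise $\phi/(h\sqrt n)\lesssim\lambda/h\le\sqrt{\lambda/h}$, and the first term suffices. ∎

*Lower bound in Proposition 6.1.* First suppose that $\kappa^2\ge24$. Take $s=\min(\lambda,h)$ and $k=\lfloor p/(2s)\rfloor\ge12n$. The family of Lemma B.3 lies in $\mathcal P_1$, because $\Gamma^T\Delta^{-1}\Gamma=h\ge h_*$. It gives a squared lower bound of order $\min(1,\kappa^2\lambda/h)\asymp\min(1,\alpha^2)$.

Now suppose that $\kappa^2<24$, so that $\alpha^2\asymp\lambda/h$. Up to a constant, Lemma B.2 holds for every $s\ge1$. Indeed, any $s$ above $\bar s=\min(\lambda,p/p_0)$ can be replaced by $\bar s$, because $\bar s/h_*\ge\lambda/(p_0h)$. We use two values of $s$.

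- The choice $s=\max\{1,p/(16n)\}$ gives a squared bound of order $\min(1,\lambda/h,\kappa_*^2)$.
- The choice $s=\max(1,\sigma\sqrt{ph_*/n})$ gives one of order $\min(1,\lambda/h,\sigma\kappa_*,\sigma^2p/n)$.

Since $\sigma\ge\delta$, the larger of these is at least a constant times $\min(1,\alpha^2,\beta^2)$. All the regressions used have normal errors. ∎

*Necessity of the added conditions.* In Lemma B.4, take $\lambda=1$, divide $Z$ by $\sqrt\pi$, and give the unused predictors variance 1. Then (E.1) and (E.2) hold with $h_*=h$, provided $p\ge\sqrt n$. The lower bound is still $h^{-1/2}$, whereas $\beta=o(h^{-1/2})$ if $\delta=0$ and $p=o(n)$. So (E.3) cannot be deleted.

In Lemma B.2, the restriction $v\le s/h_*$ serves only to bound $\|\Delta^{-1}\|$. Without a lower bound on $\rho$, the choice $s=1$ gives the squared lower bound $\min(1,\lambda/h)$ whenever $p\ge16n$. For $h=h_*=\lambda=p$, no estimator is then uniformly consistent, although $\beta\to0$.

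## References

Bing, X., Bunea, F., Strimas-Mackey, S. and Wegkamp, M. (2021). Prediction under latent factor regression: Adaptive PCR, interpolating predictors and beyond. *J. Mach. Learn. Res.* **22**. arXiv:2007.10050.

Bing, X. and Wegkamp, M. (2023). Optimal discriminant analysis in high-dimensional latent factor models. *Ann. Statist.* **51**. arXiv:2210.12862.

Cook, R. D. (2007). Fisher lecture: Dimension reduction in regression. *Statist. Sci.* **22** 1–26.

Cook, R. D. and Forzani, L. (2018). Big data and partial least-squares prediction. *Canad. J. Statist.* **46** 62–78.

Cook, R. D. and Forzani, L. (2019). Partial least squares prediction in high-dimensional regression. *Ann. Statist.* **47** 884–908.

Cook, R. D., Forzani, L. and Rothman, A. J. (2012). Estimating sufficient reductions of the predictors in abundant high-dimensional regressions. *Ann. Statist.* **40** 353–384.

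Cook, R. D., Forzani, L. and Rothman, A. J. (2013). Prediction in abundant high-dimensional linear regression. *Electron. J. Stat.* **7** 3059–3088.

*High-dimensional prediction with covariate measurement error: Minimax rates and spectral instance optimality.* Preprint, arXiv:2612.42617.

Hsu, D., Kakade, S. M. and Zhang, T. (2014). Random design analysis of ridge regression. *Found. Comput. Math.* **14** 569–600.

Koltchinskii, V. and Mendelson, S. (2015). Bounding the smallest singular value of a random matrix without concentration. *Int. Math. Res. Not.* **2015** 12991–13008.

Ledoux, M. and Talagrand, M. (1991). *Probability in Banach Spaces.* Springer, Berlin.

Li, K.-C. (1991). Sliced inverse regression for dimension reduction. *J. Amer. Statist. Assoc.* **86** 316–342.

Lin, Q., Li, X., Huang, D. and Liu, J. S. (2021). On the optimality of sliced inverse regression in high dimensions. *Ann. Statist.* **49** 1–20.

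Shamir, O. (2015). The sample complexity of learning linear predictors with the squared loss. *J. Mach. Learn. Res.* **16**. arXiv:1406.5143.

Srebro, N., Sridharan, K. and Tewari, A. (2010). Smoothness, low noise and fast rates. In *Advances in Neural Information Processing Systems* **23**.

Yata, K. and Aoshima, M. (2010). Effective PCA for high-dimension, low-sample-size data with singular value decomposition of cross data matrix. *J. Multivariate Anal.* **101** 2060–2077.

Zhong, W., Zeng, P., Ma, P., Liu, J. S. and Zhu, Y. (2005). RSIR: Regularized sliced inverse regression for motif discovery. *Bioinformatics* **21** 4169–4175.
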